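\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{The time of the ultimate maximum and\\ the square-root law of prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a positive continuous local martingale tending to zero, with continuous volatility $\sigma$, and let $\theta$ be the time of its ultimate maximum. We prove that
\[
\lim_{\e\downarrow0}\ \frac{\sup_\tau\PP(|\tau-\theta|\le\e)}{\sqrt{\e\log(1/\e)}}=v,
\]
where $\tau$ runs over all stopping times and $v$ is the largest expected volatility obtainable by stopping at a record time of $N$. This holds under an integrability condition, with no Markov property, and it holds for every one-dimensional diffusion without that condition. The same law governs every reward decaying like a power higher than $1/2$ of the error, and we exhibit rules that attain it. For the ultimate minimum of the radial part of three-dimensional Brownian motion started at $x$ we have $v=1/x$. Dimension three is the critical one, and the golden ratio rule succeeds with probability of order only $\e^{\varphi/2}$, where $\varphi=(1+\sqrt5)/2$. For an arbitrary L\'evy process on a finite interval we solve the problem exactly. For a stable process with negative jumps and positivity parameter $\rho$ the optimal probability is asymptotic to $C\e^{\rho(1-\rho)}$, and we compute $C$.
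\end{abstract}

\noindent\textit{MSC.} Primary 60G40, 60G44; secondary 60G51, 60G52, 60J60.

\noindent\textit{Key words.} Optimal prediction, ultimate maximum, honest time, Parisian time, balayage, Bessel process, stable process, golden ratio rule, bubbles.

\section{Introduction}

A peak is recognised only after it has passed. For the time $\theta$ at which a continuous process attains its ultimate maximum this has a precise meaning: under mild conditions $\PP(\tau=\theta)=0$ for every stopping time $\tau$. Anyone who must act near the peak, such as the holder of an asset in a bubble, needs the quantitative form of this statement. How likely can one make it to stop within $\e$ of $\theta$, and which rule achieves this?

Glover, Hulley and Peskir \cite{GHP} asked for the stopping time closest to the time of the ultimate minimum of a transient diffusion $X$. They minimised $\EE(|\tau-\theta|-\theta)$. For the radial part of three-dimensional Brownian motion they found that one should stop when $X$ first reaches $1+\varphi$ times its running minimum, $\varphi$ being the golden ratio. In that example $\EE\theta=\infty$, so the value of their problem does not tell how close one can come to $\theta$. Their rule is also tied to the model. We determine how close one can come, and the answer is nearly independent of the model. The best probability of stopping within $\e$ of the peak of a continuous local martingale is of order $\sqrt{\e\log(1/\e)}$. The dynamics enter through a single constant, and so does the choice of reward (Theorem~\ref{main}). This covers non-Markovian volatility as well as all the diffusions of \cite{GHP}. For L\'evy processes on a finite interval we find the optimal rule for each $\e$ (Theorem~\ref{exact}), and for stable processes we find the exact rate, which jumps can change by a power of $\e$ (Theorem~\ref{stable}).

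Optimal prediction of the maximum goes back to \cite{GPS,Sh1}; see \cite[Chapter VIII]{PS}. The time of the maximum has been predicted in mean distance, or under a constraint on false alarms, for Brownian motion \cite{DP,Sh2,Ur}, L\'evy processes \cite{BS} and self-similar processes \cite{BKO}. These works use the Markov property and a loss that is linear in the delay. Closeness in probability has been studied for change points \cite{Bo,TH} and for the \emph{height} of the Brownian maximum \cite{Pe}. For the \emph{time} of the maximum we know of no earlier solution, nor of an order of magnitude, even for Brownian motion. The question reaches beyond maxima. When all martingales are continuous, the honest times that avoid all stopping times are exactly the times of the maxima of nonnegative local martingales vanishing at infinity \cite{Ka,NY}. The result nearest in spirit to ours is that of Bayraktar and Zhou \cite{BZ}, who related the value of seeing a Brownian path $\e$ ahead to L\'evy's modulus $\sqrt{2\e\log(1/\e)}$. The factor $2$ is absent here because only record times can be used. The same effect is known for fast points lying in a set of dimension $1/2$; see \cite{KPX,OT}.

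Without the Markov property there is no free-boundary problem to solve. We use instead a family of submartingales that restart at each record. They are built with the balayage formula of Az\'ema and Yor and averaged by the method of mixtures \cite{Ro}, and they bound the drawdown at any stopping time by the variance realised since the last record. The rules that attain the bound stop when the last record has a prescribed age, so they are Parisian times in the sense of \cite{CJY}. In the exact solution such times play the part of the candidates in the best-choice problem \cite{GM}.

\section{Optimal prediction problem}

1. We work with a filtration $(\cF_t)$ satisfying the usual conditions, with $\cF_0$ trivial. Let $N$ be a strictly positive continuous local martingale with $N_0=1$ and $N_t\to0$ as $t\to\infty$. We assume that
\[
Q_t:=\langle\log N\rangle_t=\int_0^t\sigma_s^2\,ds
\]
for a continuous adapted process $\sigma\ge0$, the \emph{volatility}. Set
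\[
S_t=\max_{s\le t}N_s,\qquad D_t=1-\frac{N_t}{S_t},\qquad \Gamma=\{t\ge0\mid D_t=0\},\qquad\theta=\sup\Gamma .
\]
Thus $D$ is the drawdown, $\Gamma$ is the set of record times, and $\theta<\infty$ is the time of the ultimate maximum. Let $g_t=\sup(\Gamma\cap[0,t])$ be the last record time and $a_t=t-g_t$ its \emph{age}. Doob's maximal identity (see \cite{NY}) gives
\begin{equation}\label{doob}
\PP(S_\infty>s)=1/s\quad(s\ge1),\qquad \PP(\theta\le\tau\mid\cF_\tau)=D_\tau
\end{equation}
for every finite stopping time $\tau$. In particular $\EE\log S_\infty=1$. By It\^o's formula
\begin{equation}\label{dec}
D=M+\log S,\qquad d\langle M\rangle_t=\tilde\sigma_t^2\,dt,\qquad\tilde\sigma_t=\sigma_tN_t/S_t ,
\end{equation}
where $M=-\int dN/S$. This local martingale is dominated by $1+\log S_\infty$, so it is a uniformly integrable martingale.

Since $N_t\to0$ we have $Q_\infty=\infty$. After any finite stopping time, the increments of $\log N$ read in the clock $Q$ therefore form a Brownian motion with drift $-1/2$, independent of the past. In that clock $R=\log(S/N)$ is a reflected Brownian motion with drift $1/2$ and local time $\log S$. Its excursion measure $n$ has the entrance law
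\begin{equation}\label{ent}
n(R_q\in dz)=e^{z/2-q/8}\,\frac{2z}{\sqrt{2\pi q^3}}\,e^{-z^2/2q}\,dz\qquad(z>0).
\end{equation}

\medskip
2. The diffusions of \cite{GHP} fit this framework. Let $X$ be a diffusion in $(0,\infty)$ started at $x$, with continuous drift and continuous diffusion coefficient $\sigma_X>0$. Suppose that its scale function satisfies $L(0+)=-\infty$ and $L(\infty)=0$, and that $X$ does not explode. Then $N=L(X)/L(x)$ is as above, $\theta$ is the time of the ultimate \emph{minimum} of $X$, and
\begin{equation}\label{vol}
\sigma_t=\sigma_X(X_t)\,L'(X_t)/|L(X_t)| .
\end{equation}

\medskip
3. A \emph{reward} is a Borel function $r$ on $\mathbb R$ such that
\begin{equation}\label{rew}
0\le r(u)\le C(1+|u|)^{-p}\quad\text{for some }p>1/2,\qquad \kappa:=\sup_{u>0}\sqrt u\,r(u)>0 .
\end{equation}
The optimal prediction problem at precision $\e>0$ is
\begin{equation}\label{prob}
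V_\e=\sup_\tau\EE\,r\Big(\frac{\tau-\theta}{\e}\Big).
\end{equation}
We allow $\tau=\infty$, with reward zero. By Fatou's lemma applied to $\tau\wedge t$, finite stopping times give the same supremum. For $r=1_{[-1,1]}$ we get $V_\e=\sup_\tau\PP(|\tau-\theta|\le\e)$ and $\kappa=1$. Since $\theta=g_\tau$ on $\{\theta\le\tau\}$, we see from (\ref{doob}) that
\begin{equation}\label{late}
\EE\Big[r\Big(\frac{\tau-\theta}{\e}\Big);\ \theta\le\tau\Big]=\EE\big[D_\tau\,r(a_\tau/\e)\big].
\end{equation}
We must therefore find out how large the drawdown can be made shortly after a record.

\medskip
4. The two lemmas below bound this drawdown. Write $\Lambda=\log(1/\e)$, and let $q_t=\langle M\rangle_t-\langle M\rangle_{g_t}$ be the variance realised since the last record.

\begin{lemma}\label{sinh}
For $\lambda>0$ set $W_t^\lambda=\lambda^{-1}\sinh(\lambda D_t)\exp(-\lambda^2q_t/2)$. Then $\EE W^\lambda_\tau\le1$ for every finite stopping time $\tau$.
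\end{lemma}

\begin{proof}
Put $k_t=\exp(\lambda^2\langle M\rangle_t/2)$ and $F_t=\sinh(\lambda D_t)/(\lambda k_t)$. As $S$ grows only where $D=0$, It\^o's formula gives
\[
dF=k^{-1}\cosh(\lambda D)\,dM+k^{-1}\,d\log S .
\]
The zero set of $F$ is $\Gamma$. The balayage formula \cite[Theorem VI.4.2]{RY} yields $W_t^\lambda=k_{g_t}F_t=\int_0^tk_{g_s'}\,dF_s$, where $g_s'=\sup(\Gamma\cap[0,s))$. The measure $d\log S$ has no atoms and is carried by $\Gamma$, so $g'_s=s$ almost everywhere for it. Hence $W^\lambda-\log S$ is a local martingale started at $0$. Localisation and Fatou's lemma give $\EE W_\tau^\lambda\le\EE\log S_\infty=1$.
\end{proof}

\begin{lemma}\label{key}
Let $\eta\in(0,1)$ and let $\e$ be small enough, depending only on $\eta$. For every finite stopping time $\tau$ there is a random variable $W\ge0$ with $\EE W\le1$ such that
\begin{equation}\label{path}
D_\tau\le(1+\eta)^2\sqrt{\Lambda q_\tau}+2\eta\sqrt{\Lambda\e}+W\sqrt{\e/\Lambda}.
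\end{equation}
\end{lemma}

\begin{proof}
Since $e^z\le1+2\sinh z$ for $z\ge0$, we have for every $\lambda>0$
\begin{equation}\label{lam}
D_\tau\le\lambda q_\tau/2+\lambda^{-1}\log(1+2\lambda W_\tau^\lambda).
\end{equation}
Let $b_k=\eta^2\e(1+\eta)^k$ for $0\le k\le m$, where $m=O(\Lambda)$ is the first index with $b_m\ge1$. Put $\lambda_k=\sqrt{\Lambda/b_k}$ and $W=(m+1)^{-1}\sum_kW_\tau^{\lambda_k}$. Then $\EE W\le1$ by Lemma~\ref{sinh}.

If $q_\tau>1$, then (\ref{path}) follows from $D_\tau\le1$. Otherwise take the least $k$ with $q_\tau\le b_k$, so that $b_k\le(1+\eta)q_\tau+\eta^2\e$. We have $2\lambda_kW_\tau^{\lambda_k}\le Az$, where
\[
A=2(m+1)\sqrt{\Lambda/\e},\qquad z=W\sqrt{\e/b_k}.
\]
For small $\e$ we have $\log(1+Az)\le\log(1+A)+z\le(\frac12+\eta)\Lambda+z$. Taking $\lambda=\lambda_k$ in (\ref{lam}) we obtain
\[
D_\tau\le(1+\eta)\sqrt{\Lambda b_k}+W\sqrt{\e/\Lambda},
\]
and (\ref{path}) follows from the bound on $b_k$.
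\end{proof}

Multiplying (\ref{path}) by $r(a_\tau/\e)$, we find for small $\e$, every finite $\tau$ and every event $E$ that
\begin{equation}\label{use}
\frac{\EE[D_\tau r(a_\tau/\e);E]}{\sqrt{\e\Lambda}}\le(1+\eta)^2\,\EE\big[r(a_\tau/\e)\sqrt{q_\tau/\e};\,E\big]+3\eta\|r\|_\infty .
\end{equation}

\section{The square-root law}

Call a stopping time $\tau_0$ a \emph{record stopping time} if $\tau_0\in\Gamma$ on $\{\tau_0<\infty\}$. The constant through which the dynamics enter is
\begin{equation}\label{v}
v=\sup_{\tau_0}\EE[\sigma_{\tau_0};\ \tau_0<\infty],
\end{equation}
with the supremum over all record stopping times. We can now state our main theorem.

\begin{theorem}[The square-root law]\label{main}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\EE\sup_{t\ge0}(\sigma_tN_t/S_t)<\infty$;
\item[(b)] $\sigma_t=\chi(N_t)$ for a continuous function $\chi:(0,\infty)\to(0,\infty)$.
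\end{itemize}
Then for every reward $r$ we have
\begin{equation}\label{law}
\lim_{\e\downarrow0}\frac{V_\e}{\sqrt{\e\log(1/\e)}}=\kappa\,v .
\end{equation}
In case (a) $v$ is finite, and in case (b) $v=\sup_{s\ge1}\chi(s)/s\in(0,\infty]$. The limit is approached by the rules
\begin{equation}\label{rule}
\tau=\inf\Big\{t>\tau_0\ \Big|\ a_t=u\e,\ \ \log\frac{S_t}{N_t}>(1-\eta)\,\sigma_{\tau_0}\sqrt{u\e\log(1/\e)}\Big\}
\end{equation}
with $\tau_0$ nearly optimal in (\ref{v}), $\sqrt u\,r(u)$ close to $\kappa$, and $\eta$ small. The lower bound in (\ref{law}) requires neither (a) nor (b).
\end{theorem}

\begin{proof}
Since $\sigma=\tilde\sigma$ on $\Gamma$, condition (a) gives $v<\infty$. In case (b), the hitting time of a level $s\ge1$ yields the value $\chi(s)/s$ in (\ref{v}). No record stopping time does better than the supremum of these values, because $N_{\tau_0}\ge1$ on $\{\tau_0<\infty\}$ and $\EE[N_{\tau_0};\tau_0<\infty]\le1$.

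\medskip
1. \emph{Lower bound.} Fix $\tau_0$, $u>0$ and $\eta\in(0,1)$, and let $\tau$ be given by (\ref{rule}). We argue conditionally on $\cF_{\tau_0}$, on the event where $\tau_0<\infty$ and $s:=\sigma_{\tau_0}>0$. Put
\[
h=u\e,\qquad y=(1-\eta)s\sqrt{h\Lambda},\qquad q_\pm=(1\pm\eta)s^2h .
\]
Read $R$ after $\tau_0$ in the clock $Q$, and call an excursion \emph{good} if it stays above $y$ at all ages in $[q_-,q_+]$. An excursion that exceeds $y+\sqrt{q_-}$ at age $q_-$ is good with probability at least some $c(\eta)>0$. Since $y^2/2q_-=(1-\eta)\Lambda/2$, we get from (\ref{ent}) that
\[
n(\text{good})\ge c\,q_-^{-1/2}\exp\Big(-\frac{(y+\sqrt{q_-})^2}{2q_-}\Big)\ge c'\e^{-\eta/2}e^{-O(\sqrt\Lambda)}\longrightarrow\infty .
\]
Hence a good excursion occurs with probability tending to one. The local time at which the first one begins tends to zero in probability, and so does the $Q$-time.

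By continuity, $|\sigma^2-s^2|\le\eta s^2$ on a random interval to the right of $\tau_0$ that does not depend on $\e$. With probability tending to one, the first good excursion reaches $Q$-age $q_+$ inside this interval. When its true age is $h$, its $Q$-age then lies in $[q_-,q_+]$, so that $R>y$. Thus $\PP(\tau<\infty\mid\cF_{\tau_0})\to1$. On $\{\tau<\infty\}$ we have $a_\tau=h$ and $D_\tau>1-e^{-y}$. By (\ref{late}) and Fatou's lemma,
\[
\liminf_{\e\downarrow0}\frac{\EE\,r((\tau-\theta)/\e)}{\sqrt{\e\Lambda}}\ge(1-\eta)\sqrt u\,r(u)\,\EE[\sigma_{\tau_0};\tau_0<\infty].
\]
This proves the lower bound and the claim about (\ref{rule}).

It remains to prove the upper bound when $v<\infty$. From now on $\tau$ is an arbitrary finite stopping time, $\tau_0=\inf\{t\ge\tau\mid t\in\Gamma\}$, and no constant depends on $\tau$. In case (b) we fix $\eta\in(0,1)$, put $c_0=v+\eta$, and choose $\delta\in(0,\eta)$ such that
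\begin{equation}\label{chi}
\chi(s)\le c_0(s\vee1)\qquad\text{for all }s\ge1-\delta .
\end{equation}

\medskip
2. \emph{Stopping before $\theta$.} We claim that
\begin{equation}\label{early}
\PP(\tau<\theta\le\tau+h)\le C\sqrt h\qquad(h>0).
\end{equation}
By (\ref{doob}) and (\ref{dec}) the left-hand side equals $\EE(\log S_{\tau+h}-\log S_\tau)$. By Skorokhod's lemma this increment of $\log S$ is at most $\sup_{t\le h}|M_{\tau+t}-M_\tau|$. In case (a) the claim now follows from the Burkholder--Davis--Gundy inequality.

In case (b) we bound the left-hand side by
\[
\PP(\tau_0<\infty,\ \theta\le\tau_0+h)=\EE[D_{\tau_0+h};\ \tau_0<\infty].
\]
Let $M'_t=N_{\tau_0+t}/N_{\tau_0}-1$, stopped on leaving $(-\delta,1)$. Whether or not it has left by time $h$, we have $D_{\tau_0+h}\le(2/\delta)\sup_{t\le h}|M'_t|$. By (\ref{chi}), $\langle M'\rangle_h\le(4c_0N_{\tau_0})^2h$. Hence $\EE[D_{\tau_0+h}\mid\cF_{\tau_0}]\le C\sqrt h\,N_{\tau_0}$, and (\ref{early}) follows.

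Splitting the range of $\theta-\tau$ dyadically and using $p>1/2$, we get
\begin{equation}\label{early2}
\EE\Big[r\Big(\frac{\tau-\theta}\e\Big);\ \theta>\tau\Big]\le C\sum_{k\ge0}2^{-kp}\sqrt{2^k\e}=O(\sqrt\e).
\end{equation}
This is negligible in (\ref{law}), so only (\ref{late}) remains to be bounded.

\medskip
3. \emph{Stopping after $\theta$ in case (a).} Put $\hat\sigma=\sup_t\tilde\sigma_t$ and $m_\tau=\max_{[g_\tau,\tau]}\tilde\sigma$. Fix $u_0>0$, and let $h=u_0\e$ and $\kappa(u_0)=\sup_{u>u_0}\sqrt u\,r(u)$. Since $q_\tau\le a_\tau m_\tau^2$,
\begin{equation}\label{split}
r(a_\tau/\e)\sqrt{q_\tau/\e}\le\kappa\,m_\tau1\{a_\tau\le h\}+\kappa(u_0)\,\hat\sigma .
\end{equation}
We show that
\begin{equation}\label{ret}
\limsup_{h\downarrow0}\ \sup_\tau\EE[m_\tau;\ a_\tau\le h]\le v .
\end{equation}
The idea is that a new record follows a young one almost at once.

Fix $z>0$ and let $E=\{a_\tau\le h,\ Q_{\tau_0}-Q_\tau>z\}$, which contains $\{a_\tau\le h,\ \tau_0=\infty\}$. We have $\PP(Q_{\tau_0}-Q_\tau>z\mid\cF_\tau)=\psi(D_\tau)$. Here $\psi(y)$ is the probability that a Brownian motion with drift $-1/2$, started at $\log(1-y)$, does not reach $0$ by time $z$. The function $\psi$ is increasing and $\psi(0+)=0$. Since $D$ is continuous with limit $1$, its modulus of continuity $\omega_D$ on $[0,\infty)$ vanishes at $0+$. On $\{a_\tau\le h\}$ we have $D_\tau\le\omega_D(h)$, so $\PP(E)\le\EE\,\psi(\omega_D(h))$. This tends to zero as $h\downarrow0$, and hence so does $\EE[\hat\sigma;E]$, uniformly in $\tau$.

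Next put
\[
\omega(y)=\sup\{|\tilde\sigma_t-\tilde\sigma_s|\ :\ s\le t\le\theta,\ Q_t-Q_s\le y\}\le\hat\sigma .
\]
The process $\tilde\sigma$ is continuous and vanishes on every interval where $Q$ is constant. By compactness of $[0,\theta]$ it follows that $\omega(0+)=0$. On $\{a_\tau\le h\}\setminus E$ we have $\tau_0\le\theta$ and
\[
m_\tau\le\sigma_{\tau_0}+\omega\Big(z+h\max_{[0,\theta]}\sigma^2\Big).
\]
As $\tau_0$ is a record stopping time, the left-hand side of (\ref{ret}) is at most $v+\EE\,\omega(2z)$. Letting $z\downarrow0$ proves (\ref{ret}).

Now insert (\ref{split}) and (\ref{ret}) into (\ref{use}), applied to the sure event. Let $\e\downarrow0$, then $u_0\to\infty$ and $\eta\downarrow0$, noting that $\kappa(u_0)\to0$. Together with (\ref{early2}) this gives the upper bound in case (a).

\medskip
4. \emph{Stopping after $\theta$ in case (b).} Let $E$ now be the event that $D<\delta$ throughout $[g_\tau,\tau]$. On $E$, (\ref{chi}) gives $\tilde\sigma\le c_0S_\tau\le c_0N_\tau/(1-\delta)$ on that interval. Since $\EE N_\tau\le1$,
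\begin{equation}\label{onE}
\EE\big[r(a_\tau/\e)\sqrt{q_\tau/\e};\,E\big]\le\kappa c_0/(1-\delta).
\end{equation}

On the complement of $E$, the current excursion of $D$ has reached $\delta$. Enumerate all excursions that reach $\delta$. For the $j$th one let $s_j$ be the value of $S$, and let $\xi_j$ be the $Q$-age at which it first reaches $\delta$. By (\ref{chi}) its true age at that moment is at least $\xi_j/(c_0s_j)^2$. Hence by (\ref{rew})
\[
r(a_\tau/\e)\,1_{E^c}\le C\sum_j\min\big\{1,(c_0^2s_j^2\e/\xi_j)^p\big\}.
\]
Such excursions occur at a finite constant rate per unit of the local time $\log S$, and this local time reaches $\log s$ with probability $1/s$. By the compensation formula the expectation of the sum is a constant multiple of
\[
\EE\int_1^\infty\min\big\{1,(c_0^2s^2\e/\xi)^p\big\}\frac{ds}{s^2}\le\frac{2p}{2p-1}\,c_0\sqrt\e\ \EE\,\xi^{-1/2},
\]
where $\xi$ has the common law of the $\xi_j$. The variable $\xi$ dominates the time that a Brownian motion with drift, conditioned on an event of positive probability, needs to cross a fixed interval. So $\EE\,\xi^{-1/2}<\infty$, and $E^c$ contributes $O(\sqrt\e)$ to (\ref{late}).

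Combining this with (\ref{use}), (\ref{early2}) and (\ref{onE}), we obtain
\[
\limsup_{\e\downarrow0}\frac{V_\e}{\sqrt{\e\Lambda}}\le(1+\eta)^2\,\frac{\kappa(v+\eta)}{1-\eta}+3\eta\|r\|_\infty .
\]
Letting $\eta\downarrow0$ finishes the proof.
\end{proof}

The exponent $1/2$ in (\ref{rew}) cannot be lowered. If $r(u)=(1+|u|)^{-p}$ with $p<1/2$, then $\tau=0$ already earns at least $c\,\e^p$.

Inserting (\ref{vol}) into case (b) settles the question for all the diffusions of \cite{GHP}.

\begin{corollary}\label{diff}
Let $\theta$ be the time of the ultimate minimum of a transient diffusion $X$ as in Section 2. Then for every reward
\[
\lim_{\e\downarrow0}\frac{V_\e}{\sqrt{\e\log(1/\e)}}=\kappa\,|L(x)|\sup_{0<i\le x}\frac{\sigma_X(i)L'(i)}{L(i)^2}.
\]
\end{corollary}

For Bessel processes the supremum is finite exactly when the dimension is at least three. Below that dimension the rate changes.

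\begin{corollary}[The critical dimension]\label{bessel}
Let $X$ be the Bessel process of dimension $d>2$ started at $x>0$. As $\e\downarrow0$,
\[
\sup_\tau\PP(|\tau-\theta|\le\e)\sim
\begin{cases}
\dfrac{d-2}{x}\sqrt{\e\log(1/\e)}&\text{if }d\ge3,\\[2mm]
c_d\,(\e/x^2)^{(d-2)/2}&\text{if }2<d<3,
\end{cases}
\]
where $c_d\in(0,\infty)$.
\end{corollary}

\begin{proof}
Here $L(i)=-i^{2-d}$ and $\sigma_X=1$, so the case $d\ge3$ follows from Corollary~\ref{diff}. Let $2<d<3$ and $\beta=1/(d-2)>1$. By scaling we may take $x=1$, and then $\chi(s)=s^\beta/\beta$. The process $N$ reaches a level $s\ge1$ with probability $1/s$. From there the problem is the original one with $\e s^{2\beta}$ in place of $\e$. Hence $V_\e\ge s^{-1}V_{\e s^{2\beta}}$, which says that $\e^{-1/2\beta}V_\e$ increases as $\e$ decreases. We show that it is bounded.

Let $V'_\e=\sup_\tau\PP(|\tau-\theta|\le\e,\ S_\infty<2)$. Freezing the volatility when $N$ first reaches $2$ changes nothing on $\{S_\infty<2\}$, and it produces a process satisfying (a). So $V'_\e\le\min\{1,C\e^b\}$ for a fixed $b\in(1/2\beta,1/2)$. On $\{2^k\le S_\infty<2^{k+1}\}$, delaying $\tau$ until $N$ reaches $2^k$ cannot increase $|\tau-\theta|$. The strong Markov property and scaling now give
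\[
V_\e\le\sum_{k\ge0}2^{-k}\,V'_{\e4^{k\beta}}=O(\e^{1/2\beta}),
\]
since $2\beta b>1$.
\end{proof}

\section{Optimal stopping problem}

For L\'evy processes the problem can be solved for each $\e$. This includes the classical setting of Brownian motion on a finite interval, and it prepares the study of jumps in the next section.

\medskip
1. Let $X$ be any real L\'evy process with $X_0=0$. We now write $S$ for its running supremum and put $R=S-X$. Fix a horizon $T$ and let $\Gamma$ be the closure of $\{t\le T\mid R_t=0\}$. Then $\theta_T=\sup\Gamma$ is the last time at which the supremum over $[0,T]$ is attained or approached. With $\e>0$ fixed, the problem is
\begin{equation}\label{w}
w(T)=\sup_{\tau\le T}\PP(|\tau-\theta_T|\le\e).
\end{equation}
Replacing $\tau$ by $\tau\wedge T$ never turns a success into a failure, so we may drop the constraint $\tau\le T$.

Define the age $a_t$ from $\Gamma$ as before, for all $t\ge0$. Let $\pi_1<\pi_2<\cdots$ be the times at which $a_t=\e$, continued by $\infty$ after the last one. We call them \emph{inspection times}. They are stopping times, they are more than $\e$ apart, and the last finite one is $\theta_T+\e$. Put $\pi_0=0$ and
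\[
G_j=\PP(\pi_j<\infty,\ \theta_T\le\pi_j+\e\mid\cF_{\pi_j})\qquad(j\ge1).
\]
Set $K_j=0$ for $j>T/\e+1$, and define backwards $K_j=\EE[G_{j+1}\vee K_{j+1}\mid\cF_{\pi_j}]$.

\begin{lemma}\label{insp}
We have
\begin{equation}\label{sum}
w(T)=\sup_J\EE G_J=\EE\sum_{j\ge1}(G_j-K_j)^+,
\end{equation}
where $J\ge1$ runs over the stopping times of $(\cF_{\pi_j})$. It is optimal to stop at the first $\pi_j$ with $G_j>K_j$.
\end{lemma}

\begin{proof}
Given $\tau$, let $\pi_J$ be the first inspection time at or after $\tau$. If $|\tau-\theta_T|\le\e$, then $\tau\le\pi_J\le\theta_T+\e$, because $\theta_T+\e$ is an inspection time. So $\pi_J$ succeeds whenever $\tau$ does. At a finite $\pi_j$ we always have $\theta_T\ge\pi_j-\e$, so $G_j$ is the conditional probability of success there. This proves the first equality. Backward induction gives the optimal rule and $w(T)=K_0$. Summing the identities $\EE K_j=\EE K_{j+1}+\EE(G_{j+1}-K_{j+1})^+$ gives the second equality.
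\end{proof}

2. Let $\ell$ be the local time of $R$ at zero and $n$ the corresponding excursion measure, with the conventions of \cite[Chapters IV and VI]{Be}. Writing $\zeta$ for the length of an excursion, put
\[
U(ds)=\EE\,d\ell_s,\qquad\nu(dy)=n(R_\e\in dy,\ \zeta>\e).
\]
Under $\PP_y$ the process $R$ starts at $y$, and $H$ denotes its first zero. Define
\begin{equation}\label{GK}
G(t,y)=\PP_y\big(R\text{ has no zero in }(\e,t]\big),\qquad K(t,y)=\EE_y[w(t-H);\ H\le t].
\end{equation}

\begin{theorem}\label{exact}
For every L\'evy process, $w=1$ on $[0,\e)$, and for $T\ge\e$
\begin{equation}\label{rec}
w(T)=\PP(\theta_T>T-\e)+\int_{[0,T-\e]}\int(G-K)^+(T-\e-s,y)\,\nu(dy)\,U(ds).
\end{equation}
The right-hand side involves $w$ only on $[0,T-\e]$, so (\ref{rec}) determines $w(T)$ in finitely many steps. For each $t$ the set $B_t=\{y\mid G(t,y)>K(t,y)\}$ is an upper half-line, and the stopping time
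\[
\tau_*=\inf\{t\le T\mid a_t=\e,\ \ S_t-X_t\in B_{T-t}\}\wedge T
\]
is optimal in (\ref{w}).
\end{theorem}

\begin{proof}
For $T<\e$ every rule succeeds. On $\{\pi_j\le T\}$ the Markov property gives $G_j=G(T-\pi_j,R_{\pi_j})$. The next inspection time comes after the next zero of $R$, and at that zero the problem starts afresh. Hence $K_j=K(T-\pi_j,R_{\pi_j})$. A finite inspection time exceeds $T$ only if it equals $\theta_T+\e$ with $\theta_T>T-\e$, and there $G_j=1$ and $K_j=0$. This gives the first term of (\ref{rec}). The other inspection times correspond to the excursions longer than $\e$ that begin by time $T-\e$. The compensation formula turns their contribution to (\ref{sum}) into the second term. The optimality of $\tau_*$ follows from Lemma~\ref{insp}.

To find the shape of $B_t$, realise $R$ under $\PP_y$ as $R^y=(y\vee S)-X$. Its zero set shrinks as $y$ grows, so $G(t,\cdot)$ is nondecreasing. Let $E_y$ be the event that $R^y$ has a zero in $[0,t]$. From time $H$ on we have $R^y=R^0$, so on $E_y$ the last zero is $\theta_t\ge H$. Delaying $\tau$ until $H$ does no harm on this event, and therefore
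\[
K(t,y)=\sup_\tau\PP\big(E_y\cap\{|\tau-\theta_t|\le\e\}\big).
\]
The events $E_y$ decrease in $y$, so $K(t,\cdot)$ is nonincreasing. Thus $G-K$ is nondecreasing in $y$, and it tends to $1$ as $y\to\infty$.
\end{proof}

For standard Brownian motion all the ingredients are elementary:
\[
U(ds)=\frac{ds}{\sqrt{2\pi s}},\qquad\nu(dy)=\frac{2y\,e^{-y^2/2\e}}{\sqrt{2\pi\e^3}}\,dy,\qquad\PP(\theta_T>T-\e)=\frac2\pi\arcsin\sqrt{\frac\e T},
\]
\[
G(t,y)=\EE\operatorname{erf}\Big(\frac{|y+X_\e|}{\sqrt{2(t-\e)}}\Big)\quad(t>\e),\qquad K(t,y)=\int_0^tw(t-s)\,\frac{y\,e^{-y^2/2s}}{\sqrt{2\pi s^3}}\,ds .
\]

\section{The effect of jumps}

A downward jump soon after a record is strong evidence that the peak has passed. We measure this effect for a strictly stable process $X$ of index $\alpha\in(0,2]$ with $\rho=\PP(X_1>0)\in(0,1)$. The following facts can be found in \cite[Chapters VI and VIII]{Be}. The local time is continuous and can be normalised so that its inverse is a standard $\rho$-stable subordinator, and then $U(ds)=s^{\rho-1}ds/\Gamma(\rho)$. The variable $\theta_t/t$ has the beta law with parameters $\rho$ and $1-\rho$. The variable $R_t$ has the law of $\sup_{s\le t}(-X_s)$. Finally, the limit
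\[
c_+=\lim_{y\downarrow0}y^{-\alpha\rho}\,\PP(S_1\le y)
\]
exists in $(0,\infty)$; this is due to Bingham \cite{Bi}.

\begin{theorem}\label{stable}
Let $P_\e=\sup_\tau\PP(|\tau-\theta_1|\le\e)$, and let $\e\downarrow0$.
\begin{itemize}
\item[(i)] Suppose that $X$ has negative jumps, and let $c_-$ be the mass that its L\'evy measure gives to $(-\infty,-1)$. Then
\begin{equation}\label{Cst}
P_\e\sim C_*\,\e^{\rho(1-\rho)},\qquad C_*=c_+\left[\frac{c_-\,\rho\ \Gamma((1-\rho)^2)}{(1-\rho)\,\Gamma(2-\rho)\,\Gamma(1-\rho+\rho^2)}\right]^\rho .
\end{equation}
\item[(ii)] Suppose that $X$ has no negative jumps, so that $\alpha\in(1,2]$ and $\rho=1-1/\alpha$. Normalise it by $\EE e^{-\lambda X_t}=e^{t\lambda^\alpha}$. Then
\[
P_\e\sim c_+\,\alpha^\rho\,\e^\rho\,\big(\log(1/\e)\big)^{\rho(\alpha-1)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By scaling we may take a window of half-width $1$ and study $w(T)$ as $T=1/\e\to\infty$. The beta law gives $\PP(\theta_t\le1)=O(t^{-\rho})$ and $\PP(\theta_T>T-1)=O(T^{\rho-1})$. We also have
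\[
\PP(S_t<y)\le G(t,y)\le\PP(S_t\le y)+\PP(\theta_t\le1),\qquad\PP_y(H<t)\ge\PP(S_t>y).
\]
Hence for each $\eta\in(0,1)$ there is $z>0$ such that, whenever $y\le zt^{1/\alpha}$,
\begin{equation}\label{Gb}
(1-\eta)c_+y^{\alpha\rho}t^{-\rho}\le G(t,y)\le\big((1+\eta)c_+y^{\alpha\rho}+C\big)t^{-\rho},\qquad\PP_y(H<t)\ge\frac1{1+\eta}.
\end{equation}

\medskip
1. \emph{Comparison.} Given a Borel function $k\ge0$, put $Y_s=k(T-s,R_s)1\{s<T\}$. Let
\[
F(t)=\int(G-k)^+(t,y)\,\nu(dy)\quad\text{for }t\ge0,\qquad F(t)=0\quad\text{for }t<0 .
\]
For any $J$ as in Lemma~\ref{insp} and $\tau=\pi_J$ we have
\[
G_J\le Y_\tau+\sum_{j\le J}(G_j-Y_{\pi_j})^+ .
\]
Equality holds when $J$ is the first index with $G_j>Y_{\pi_j}$. For finite $\pi_j$, the condition $j\le J$ means that the excursion containing $\pi_j$ begins by time $\tau$. The compensation formula therefore gives
\begin{equation}\label{cmp}
\EE G_J\le\EE Y_\tau+\EE\int_0^\tau F(T-1-s)\,d\ell_s+\PP(\theta_T>T-1).
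\end{equation}
For the special $J$ just described, the reverse inequality holds once the last term is removed.

\medskip
2. \emph{The tail of $\nu$.} Write $\bar\nu(y)=\nu((y,\infty))$. Decomposing at the last zero and scaling, we get
\begin{equation}\label{tail}
\PP(R_t>y)=\int_0^t(t-s)^{-\rho}\,\bar\nu\big(y(t-s)^{-1/\alpha}\big)\,U(ds).
\end{equation}
In case (i) we have $\PP(R_t>1)\sim c_-t$ as $t\downarrow0$ \cite[Proposition VIII.4]{Be}. Take Laplace transforms in $t$ in (\ref{tail}) with $y=1$. Karamata's Tauberian theorem gives
\[
\int_0^ts^{-\rho}\,\bar\nu(s^{-1/\alpha})\,ds\sim c_-t^{2-\rho}/\Gamma(3-\rho)\qquad(t\downarrow0).
\]
As $\bar\nu$ is monotone, it follows that $\bar\nu(y)\sim c_-y^{-\alpha}/\Gamma(2-\rho)$ as $y\to\infty$, in agreement with the finer result of \cite{DS}. Consequently
\begin{equation}\label{call}
\int(y^{\alpha\rho}-m)^+\,\nu(dy)\sim\frac{c_-\,\rho}{(1-\rho)\Gamma(2-\rho)}\,m^{1-1/\rho}\qquad(m\to\infty).
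\end{equation}

In case (ii), Doob's inequality, Cram\'er's theorem and scaling give $\log\PP(R_1>y)\sim-\mathcal I(y)$, where $\mathcal I(y)=(\alpha-1)(y/\alpha)^{1/\rho}$. From (\ref{tail}) we have
\[
U([0,\eta])\ \bar\nu\big(y(1-\eta)^{-1/\alpha}\big)\le\PP(R_1>y)\le\Gamma(1-\rho)\,\bar\nu(y)
\]
for every $\eta\in(0,1)$. Hence
\begin{equation}\label{ld}
\log\bar\nu(y)\sim-\mathcal I(y)\qquad(y\to\infty).
\end{equation}

\medskip
3. \emph{Proof of (i).} Put $\gamma=\rho(1-\rho)$. Then $\gamma<\min\{\rho,1-\rho\}$ and $1-\gamma-\rho=(1-\rho)^2>0$. Let
\[
f(t)=C_*\frac{\Gamma(1-\gamma)}{\Gamma(1-\gamma-\rho)}\,t^{-\gamma-\rho},\qquad k(t,y)=\EE_y\int_0^tf(t-s)\,d\ell_s .
\]
A beta integral gives $k(t,0)=C_*t^{-\gamma}$. The local time of $R^y$ is that of $R^0$ counted from time $H$, so
\begin{equation}\label{kb}
C_*t^{-\gamma}\,\PP_y(H<t)\le k(t,y)\le C_*t^{-\gamma}.
\end{equation}
By the strong Markov property, $\EE Y_\tau=C_*T^{-\gamma}-\EE\int_0^{\tau\wedge T}f(T-s)\,d\ell_s$. Inserting this into (\ref{cmp}) and its reverse, we obtain
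\begin{equation}\label{stab}
|w(T)-C_*T^{-\gamma}|\le\int_0^T|F(T-1-s)-f(T-s)|\,U(ds)+O(T^{\rho-1}).
\end{equation}

We now evaluate $F(t)$ as $t\to\infty$. The range $y>zt^{1/\alpha}$ contributes $O(1/t)$ to $F(t)$, and also to $\int y^{\alpha\rho}t^{-\rho}\nu(dy)$. This is $o(t^{-\gamma-\rho})$. On the remaining range we use (\ref{Gb}) and (\ref{kb}), noting that $t^{-\rho}=o(t^{-\gamma})$. Applying (\ref{call}) and letting $\eta\downarrow0$, we get
\[
F(t)\sim c_+t^{-\rho}\,\frac{c_-\,\rho}{(1-\rho)\Gamma(2-\rho)}\Big(\frac{C_*}{c_+}\,t^{\rho^2}\Big)^{1-1/\rho}=f(t).
\]
The last equality is equivalent to the definition of $C_*$ in (\ref{Cst}).

Since $F$ is bounded, $|F(t-1)-f(t)|$ is integrable on bounded intervals, and it is $o(t^{-\gamma-\rho})$ at infinity. In the integral in (\ref{stab}), bounded values of $T-s$ thus contribute $O(T^{\rho-1})$, and the others contribute an arbitrarily small multiple of $T^{-\gamma}$. As $\gamma<1-\rho$, this proves (i).

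\medskip
4. \emph{Proof of (ii).} Let $m_T=\alpha^{1/\alpha}(\log T)^\rho$, so that $\mathcal I(m_T)=\rho\log T$. The claim is that $w(T)\sim c_+m_T^{\alpha\rho}\,T^{-\rho}$.

For the lower bound take $m=(1-\eta)m_T$, and stop at the first inspection time with $R>m$. The corresponding excursion begins at an exponential local time with mean $1/\bar\nu(m)$. By (\ref{ld}) this mean is $o(T^\rho)$, so the excursion begins at a time that is $o(T)$ in probability. When it is inspected before $T$, the conditional probability of success is at least $\PP(S_T<m)\sim c_+m^{\alpha\rho}T^{-\rho}$. Letting $\eta\downarrow0$ gives the lower bound.

For the upper bound take $m=(1+\eta)m_T$ and
\[
k(t,y)=(1+\eta)^3c_+m^{\alpha\rho}\,\EE_y[(t-H)^{-\rho};\ H<t].
\]
Then $Y$ is a nonnegative supermartingale. Indeed, if $\alpha<2$ then $\rho<1/2$, and $k$ is a positive multiple of the potential $\EE_y\int_0^t(t-s)^{-2\rho}d\ell_s$. If $\alpha=2$, then $k$ is a multiple of the heat kernel $t^{-1/2}e^{-y^2/4t}$. By (\ref{Gb}), for large $T$ we have $G\le k$ whenever $y\le m\wedge zt^{1/\alpha}$. Using (\ref{Gb}) again and then (\ref{ld}), we find for large $T$ that
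\[
F(t)\le\bar\nu(zt^{1/\alpha})+Ct^{-\rho}\int_m^\infty y^{\alpha\rho}\,\nu(dy)\le\bar\nu(zt^{1/\alpha})+Ct^{-\rho}T^{-\rho}.
\]
The first term is bounded and decays faster than any power of $t$, so its convolution with $U$ is $O(T^{\rho-1})$. The convolution of $t^{-\rho}$ with $U$ is constant. Since $\rho\le1/2$, (\ref{cmp}) yields
\[
w(T)\le(1+\eta)^3c_+m^{\alpha\rho}\,T^{-\rho}+O(T^{-\rho}).
\]
Letting $T\to\infty$ and then $\eta\downarrow0$ finishes the proof.
\end{proof}

For $\alpha=2$ we have $c_+=1/\sqrt\pi$, and the square-root law reappears.

\begin{corollary}\label{bm}
For standard Brownian motion on $[0,1]$,
\[
\sup_\tau\PP(|\tau-\theta_1|\le\e)\sim\sqrt{\frac2\pi\,\e\log(1/\e)}\qquad(\e\downarrow0).
\]
\end{corollary}

By contrast, for every symmetric stable process with $\alpha<2$ the order is $\e^{1/4}$, however close $\alpha$ is to $2$.

\section{Applications in optimal trading}

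We read $N$ as the price of an asset that eventually becomes worthless, and $\tau$ as the time of sale.

\medskip
1. \emph{A rule that needs no model.} Suppose that time is measured by the realised variance $\langle\log N\rangle$, which can be read off the price path. In this clock every positive continuous local martingale tending to zero has volatility $1$. So (\ref{law}) holds with $v=1$ and no further hypothesis, and we may take $\tau_0=0$ in (\ref{rule}). To sell within $\e$ of the peak, one sells the first time that the last high is exactly $\e$ old and the logarithmic drawdown exceeds $(1-\eta)\sqrt{\e\log(1/\e)}$. This one rule is asymptotically optimal, up to the factor $1-\eta$, for all such prices.

\medskip
2. \emph{The CEV model.} The bubbles considered in \cite{GHP} solve $dZ_t=\sigma_0Z_t^{1+\beta}dB_t$ with $\beta>0$ and $Z_0=z$. For $N=Z/z$ we have $\chi(s)=\sigma_0z^\beta s^\beta$. If $\beta\le1$, then $v=\sigma_0z^\beta$, and the seller should start looking for the peak at once. If $\beta>1$, the peak is better sought at high prices, and by Corollary~\ref{bessel} the best probability is of order $\e^{1/2\beta}$. The golden ratio rule belongs to $\beta=1$. This is the only value of $\beta$ for which every price level is optimal in (\ref{v}).

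\medskip
3. \emph{The golden ratio rule.} We can now measure how close that rule comes to $\theta$. Let $X$ be the radial part of three-dimensional Brownian motion started at $x$, let $I$ be its running minimum, and put $\tau_\varphi=\inf\{t\ge0\mid X_t\ge(1+\varphi)I_t\}$.

\begin{proposition}\label{gold}
There is $c\in(0,\infty)$ such that $\PP(|\tau_\varphi-\theta|\le\e)\sim c\,(\e/x^2)^{\varphi/2}$ as $\e\downarrow0$.
\end{proposition}

\begin{proof}
Put $J=I_{\tau_\varphi}$. By \cite[Corollary 8]{GHP} we have $\PP(J\le j)=(j/x)^\varphi$ for $j\le x$. The excursions above the minimum, indexed by their level, form a stopped Poisson point process \cite[Theorem 2.11]{Fi}. Given $J=j$, the path from the last minimum before $\tau_\varphi$ is therefore an excursion above $j$ conditioned to reach $(1+\varphi)j$, after which it continues as $X$. By scaling, $\Xi=|\tau_\varphi-\theta|/J^2$ is independent of $J$, and its law does not depend on $x$.

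The variable $|\tau_\varphi-\theta|$ is at least the smaller of two times. One is the time the conditioned excursion takes to reach $(1+\varphi)j$, which is the time a three-dimensional Bessel process takes from $0$ to $\varphi j$. The other is the time $X$ takes from $(1+\varphi)j$ to $j$. Hence all negative moments of $\Xi$ are finite, and by monotone convergence
\[
\PP(J^2\Xi\le\e)=\EE\min\Big\{1,\Big(\frac{\e}{x^2\Xi}\Big)^{\varphi/2}\Big\}\sim\Big(\frac\e{x^2}\Big)^{\varphi/2}\,\EE\,\Xi^{-\varphi/2}.\qedhere
\]
\end{proof}

Since $\varphi/2=0.809\ldots$, the rule that is best in mean distance falls short of the attainable probability $x^{-1}\sqrt{\e\log(1/\e)}$ by a power of $\e$. It waits for a retracement of fixed size, whereas (\ref{rule}) responds to the speed of the retracement.

Two cases are left open. When $v=\infty$ we have found the rate only for Bessel and CEV processes. When neither condition of Theorem~\ref{main} holds we have in general only the lower bound.

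\end{document}
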